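\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\Mfld}{\mathsf{Mfld}}
\newcommand{\Riem}{\mathsf{Riem}^{\mathrm{or}}_n}
\newcommand{\Lrtz}{\mathsf{Lrtz}^{\mathrm{or}}_n}
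\newcommand{\Mxw}{\mathrm{Mxw}}
\newcommand{\sMxw}{\mathbb{M}\mathrm{xw}}
\newcommand{\sm}{\mathrm{sm}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Classifying the dualities of generalized Maxwell theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elliott, Gwilliam, Saberi, and Williams realize abelian duality as an equivalence between charge-discretized Maxwell theories, viewed as sheaves of derived stacks on spacetimes.
We determine when two such theories are equivalent, in every dimension and rank and in both Riemannian and Lorentzian signature: their charge lattices must be isomorphic, compatibly with the couplings.
For a single $U(1)$ field this gives a converse to abelian duality, except when the field strength has middle degree and $\star^2=1$.
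There we find further equivalences and list them all.
In dimension at least three we also show that every map between two theories, linear or not, acts on solutions by a map of lattices followed by a flat shift by a characteristic class.
In Lorentzian signature we compute the homotopy type of the space of all maps between the underlying smooth stacks.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Abelian duality trades a $p$-form gauge field on an $n$-dimensional spacetime for an $(n-p-2)$-form gauge field, and it inverts the coupling.
Elliott, Gwilliam, Saberi, and Williams~\cite{EGSW} recently turned this principle into a statement about moduli spaces.
They attach to each spacetime a derived stack of solutions in which electric and magnetic charges are both discrete.
Their main theorem is an equivalence
\begin{equation}
\label{eqn: egsw}
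\sMxw^\circ_{p,n}\langle\kappa,e\rangle \simeq \sMxw^\circ_{n-p-2,n}\langle 1/\kappa,1/e\rangle
\end{equation}
of sheaves on the site of oriented Riemannian, or Lorentzian, $n$-manifolds.

Once theories are objects of a category, one can ask for \emph{all} the equivalences between them.
Is \eqref{eqn: egsw} the only coincidence among these theories?
Is the duality group the expected arithmetic group, or does it merely contain that group?
This paper answers both questions. In outline,
\begin{itemize}
\item we show that a theory determines, and is determined by, its graded lattice of charges together with its coupling;
\item we list all equivalent pairs of $U(1)$ theories, which include pairs not covered by~\eqref{eqn: egsw};
\item we describe every map between two theories, and in Lorentzian signature the whole space of maps of smooth stacks; and
\item we prove, for $n\geq3$, that no duality exists without charge discretization, even in the self-dual degree.
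\end{itemize}
Precise statements appear in Section~\ref{sec: results}.
We begin with an example and then compare with earlier work.

\subsection{Dualities as maps of lattices: an overview in four dimensions}

\subsubsection{An unexpected equivalence}

Take $n=4$ and $p=1$, and put $\lambda=|\kappa e|$.
After a rescaling, a solution is a pair of $U(1)$-connections whose curvatures have integer periods and satisfy
\[
\star F=\lambda \widetilde F.
\]
Exchanging the two connections, up to a sign, inverts $\lambda$, and this is~\eqref{eqn: egsw}.
But every matrix in $\GL_2(\ZZ)$ acts on pairs of connections, and another matrix might also carry one equation of this form to a second.

In Riemannian signature that happens. Take $\lambda=\sqrt6$ and set
\[
F'=F+2\widetilde F,\qquad \widetilde F'=F+3\widetilde F.
\]
Since $\star^2=1$, we have $\star \widetilde F=F/\sqrt6$, and so
\[
\star F'=\sqrt6\,\widetilde F+\tfrac{2}{\sqrt6}F=\sqrt{2/3}\;\widetilde F'.
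\]
The matrix is invertible over $\ZZ$.
Hence the theories at $\lambda=\sqrt6$ and $\lambda=\sqrt{2/3}$ are equivalent in exactly the sense of~\eqref{eqn: egsw}, although the couplings are neither equal nor reciprocal.

\subsubsection{Why a converse takes work}

We will show that maps of lattices explain every equivalence.
The difficulty is that a map of sheaves of stacks need not come from a cochain map.
It need not be additive, and nothing says that it is a differential operator or that it depends continuously on the metric.
Indeed, on Lorentzian surfaces there are nonlinear self-equivalences of the sheaf of solutions (Example~\ref{eg: 2d}).

For $n\geq3$ the proof has two parts.
First we show that any map acts on field strengths by a constant matrix.
On flat space we test it against exponentially decaying waves, and we then transport the conclusion to curved spacetimes.
What remains is a field-dependent shift by a flat gauge field.
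The second part shows that this shift is topological.
It rests on the fact that holonomies are measured on cycles of codimension at least two.

\subsubsection{What we do not prove}

In Riemannian signature, and in dimension two, we determine the action of a map on gauge equivalence classes of solutions, but not the higher homotopy groups of the space of maps.
We also do not decide whether a map of derived stacks is determined by its restriction to ordinary test manifolds.
Neither point affects the classification of theories up to equivalence.

As in \cite{EGSW}, all statements are classical, and an equivalence is not required to preserve a pairing or an action functional.
A stricter notion of duality selects a subset of the maps found here.

\subsection{On prior work and what is new}

Writing duality as a symmetry between two differential cohomology classes goes back at least to Freed, Moore, and Segal~\cite{FMS}.
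Becker, Benini, Schenkel, and Szabo~\cite{BBSS} construct duality as a natural isomorphism of functors on globally hyperbolic spacetimes.
They leave open the description of the full duality groups, noting that it requires the automorphism groups of those functors.
We answer the classical version of their question in the framework of~\cite{EGSW}.

Lattices with a compatible complex structure are the standard input for abelian gauge theory in four Lorentzian dimensions.
See Lazaroiu and Shahbazi~\cite{LS}, where duality transformations are by definition automorphisms of such data.
That maps of lattices give dualities is thus familiar; our contribution is that there is nothing else, apart from explicit flat shifts.
Jiang~\cite{Jiang} develops the complexes of \cite{EGSW} in another direction, toward partition functions.

The closest precedent for a rigidity theorem is due to Fewster~\cite{Fewster}, who classifies the endomorphisms of systems of free scalar fields as locally covariant theories.
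We borrow from him the idea of reducing to flat space by deforming the metric.
Fewster and Lang~\cite{FL} exhibit duality rotations as automorphisms of the Maxwell functor.
For operators of finite order there are classifications of symmetries on Minkowski space~\cite{PA} and of characteristic cohomology~\cite{HKS}, and our results on flat shifts are in the spirit of the latter.
Those methods work on jet spaces, so they do not apply to arbitrary maps of sheaves.

Several of our tools are adapted from elsewhere.
The folding argument of Lemma~\ref{lmm: folding} is of a kind standard in the $h$-principle~\cite{Gromov}.
Lemma~\ref{lmm: carriers} imitates Martineau's treatment of carriers of analytic functionals~\cite{Martineau}.
The proof in Appendix~\ref{sec: site} is Haefliger's connectivity argument~\cite{Haefliger}, applied to Lorentzian metrics.

\section{The setting: charge data and their theories}

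Fix $n\geq2$.
Let $\ST$ be $\Riem$ or $\Lrtz$, the site of oriented Riemannian or Lorentzian $n$-manifolds and orientation-preserving isometric embeddings.
Sheaves satisfy descent for hypercovers.
We write $\delta$ for the codifferential and $\Delta=\d\delta+\delta\d$.
Let $\epsilon_k=\pm1$ be the value of $\star^2$ on $k$-forms.
It is $(-1)^{k(n-k)}$ in Riemannian signature and the negative of that in Lorentzian signature.

\subsection{Charge data}

\begin{dfn}
A \emph{charge datum} is a finitely generated free abelian group $\Lambda=\bigoplus_{k=1}^{n-1}\Lambda_k$, together with a linear automorphism $J$ of $V=\Lambda\otimes\RR$ such that $J(V_k)=V_{n-k}$ and $J^2=\epsilon_k$ on~$V_k$.
A \emph{morphism} of charge data is a graded homomorphism $\gamma\colon\Lambda\to\Lambda'$ whose real extension satisfies $\gamma J=J'\gamma$.
We write $\Hom_J(\Lambda,\Lambda')$ for the group of morphisms and $\Aut_J(\Lambda)$ for the group of automorphisms.
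\end{dfn}

Set $T_k=V_k/\Lambda_k$ and
\[
\cA^j=\bigoplus_k\Omega^{k+j}\otimes V_k .
\]
Field strengths live in $\cA^0$, potentials in $\cA^{-1}$, and gauge parameters in~$\cA^{-2}$.
The operator $\star\otimes J$ is an involution of $\cA^0$.
Let $\cA_\pm$ be its eigensheaves and $P_\pm$ the projections onto them, and put $D=P_-\d\colon\cA^{-1}\to\cA_-$.
Since $\star$ intertwines $\d\delta$ with $\delta\d$, we have
\begin{equation}
\label{eqn: hertz}
P_\pm\d\delta\beta=P_\pm\delta\d\beta=\tfrac12\Delta\beta\qquad\text{for }\beta\in\cA_\pm .
\end{equation}

\begin{dfn}
Let $\Mxw_\Lambda$ be the complex of sheaves
\[
\cdots\xrightarrow{\d}\cA^{-2}\xrightarrow{\d}\cA^{-1}\xrightarrow{D}\cA_- ,
\]
with $\cA^{-1}$ in degree zero, extended for each $k$ by a copy of $\Lambda_k$ in degree $-k$ that maps to the constants in $\Omega^0\otimes V_k$.
Let $\MM_\Lambda$ be the sheaf on $\ST$, valued in derived stacks, that it presents in the sense of \cite[\S2.2 and \S A.4]{EGSW}.
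Let $\MM^\sm_\Lambda$ be its restriction to ordinary test manifolds.
\end{dfn}

Concretely, $\MM^\sm_\Lambda$ is a sheaf of spaces on $\ST\times\Mfld$.
On $(M,S)$ one uses forms on $M$ that depend smoothly on $S$, truncates the complex to degrees $\leq0$, applies the Dold--Kan correspondence, and sheafifies.
A morphism $\gamma$ of charge data induces a cochain map, and hence a map $\gamma_*\colon\MM_\Lambda\to\MM_{\Lambda'}$.

\begin{eg}
\label{eg: egsw}
The theory $\Mxw^\circ_{p,n}\langle\ZZ^r,K,E\rangle$ of \cite[\S6.1]{EGSW} has two Deligne complexes, with lattices $\ZZ^r$ and $E\ZZ^r$, joined by the map $(A,C)\mapsto\star\d A-K\,\d C$.
Rescaling the second by $E^{-1}$ turns the equation into $\star F=KE\widetilde F$.
Put $\Lambda=\ZZ^ru\oplus\ZZ^rv$, with $u$ in degree $p+1$ and $v$ in degree $n-p-1$, and
\[
J(wu)=\big((KE)^{-1}w\big)v,\qquad J(wv)=\epsilon_{p+1}(KEw)u .
\]
Taking the $v$-component identifies $\cA_-$ with $(\Omega^{n-p-1})^r$.
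The $v$-component of $2P_-(Fu+\widetilde Fv)$ is $\widetilde F-(KE)^{-1}{\star F}$, so the complex is isomorphic to~$\Mxw_\Lambda$.
For $r=1$ we recover $\Mxw^\circ_{p,n}\langle\kappa,e\rangle$.
Other charge data describe theta angles, self-dual fields, and products of theories of different degrees.~\hfill$\Diamond$
\end{eg}

\subsection{Solutions and natural maps}

Let $\cP=\ker D$ be the sheaf of on-shell potentials.
Let $\cH$ be the sheaf of closed sections of $\cA_+$.
Its sections are also coclosed, so $\Delta$ annihilates them.
The group of gauge equivalence classes of solutions is
\[
\Sol_\Lambda(M)=H^0(M,\Mxw_\Lambda).
\]
It consists of the differential cohomology classes $A\in\bigoplus_k\check H^k(M,\Lambda_k)$ whose curvature $F_A$ lies in $\cH(M)$.
Write
\[
H(M,\Lambda)=\bigoplus_kH^k(M,\Lambda_k),\qquad H^\flat(M,\Lambda)=\bigoplus_kH^{k-1}(M,T_k).
\]
The usual exact sequences of differential cohomology~\cite{CS} give two facts.
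\begin{itemize}
\item Each solution has a charge $c(A)\in H(M,\Lambda)$. The kernel of $c$ is the image of a map $\iota\colon\cP(M)\to\Sol_\Lambda(M)$, which kills $\d\cA^{-2}(M)$ and satisfies $F_{\iota a}=\d a$. In particular every solution is locally of the form~$\iota a$.
\item The curvature map has kernel $H^\flat(M,\Lambda)$, the flat solutions. Its image consists of the elements of $\cH(M)$ with periods in~$\Lambda$.
\end{itemize}

\begin{dfn}
A \emph{smooth family} of solutions is one of the form $A+\iota a_s$, where $a_s\in\cP(M)$ is jointly smooth in $M$ and $s\in\RR^m$.
A \emph{natural map} $\phi\colon\Sol_\Lambda\to\Sol_{\Lambda'}$ is a natural transformation of \emph{set}-valued functors on $\ST$ that takes smooth families to smooth families.
\end{dfn}

\begin{lmm}
\label{lmm: natural}
Every map $\MM^\sm_\Lambda\to\MM^\sm_{\Lambda'}$, and hence every map $\MM_\Lambda\to\MM_{\Lambda'}$, induces a natural map.
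\end{lmm}

\begin{proof}
We have $\Sol_\Lambda(M)=\pi_0\MM^\sm_\Lambda(M,\ast)$.
Take $S=\RR^m$, and use the long exact sequence on $M\times S$ for the quotient map $\Mxw_\Lambda\to\bigoplus_k\Lambda_k[k]$.
Its kernel consists of fine sheaves, and $H(M\times S,\Lambda)=H(M,\Lambda)$.
So the families obtained by restricting elements of $\pi_0\MM^\sm_\Lambda(M,S)$ to the points of $S$ are exactly the smooth families.
\end{proof}

\section{The classification and some special cases}
\label{sec: results}

\subsection{A statement of the classification}

\begin{thm}
\label{thm: equivalence}
Let $n\geq2$. On either site $\Riem$ or $\Lrtz$, the following are equivalent:
\begin{enumerate}
\item $\MM_\Lambda$ and $\MM_{\Lambda'}$ are equivalent as sheaves valued in derived stacks;
\item there are mutually inverse natural maps between $\Sol_\Lambda$ and $\Sol_{\Lambda'}$;
\item the charge data $(\Lambda,J)$ and $(\Lambda',J')$ are isomorphic.
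\end{enumerate}
\end{thm}

The equivalence~\eqref{eqn: egsw} is the case of (3)$\Rightarrow$(1) in which the isomorphism exchanges $u$ and $v$, up to sign.

The next two theorems describe the maps themselves.
Let $G=SO(n-1,1)$, with its usual topology, and set
\[
K(\Lambda)=\prod_kK(\Lambda_k,k),\qquad K^\flat(\Lambda)=\prod_kK(T_k,k-1),
\]
where $T_k$ is given the discrete topology.
A solution $A$ on a Lorentzian manifold $M$ determines a map $(TM,c(A))\colon M\to BG\times K(\Lambda)$.

\begin{thm}
\label{thm: lorentzian}
Let $n\geq3$. On $\Lrtz$ there is an equivalence of spaces
\[
\Hom_J(\Lambda,\Lambda')\times\Map\big(BG\times K(\Lambda),K^\flat(\Lambda')\big)\xrightarrow{\ \simeq\ }\Map(\MM^\sm_\Lambda,\MM^\sm_{\Lambda'}),
\]
under which $(\gamma,\theta)$ acts by $A\mapsto\gamma_*A+\theta(TM,c(A))$.
This map is an equivalence if and only if $\gamma$ is an isomorphism.
Every map $\MM^\sm_\Lambda\to\MM^\sm_{\Lambda'}$ extends to the derived stacks.
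\end{thm}

\begin{thm}
\label{thm: riemannian}
Let $n\geq3$. On $\Riem$ the natural maps $\Sol_\Lambda\to\Sol_{\Lambda'}$ are exactly the maps
\[
A\mapsto\gamma_*A+\theta(c(A)),
\]
where $\gamma\in\Hom_J(\Lambda,\Lambda')$ and $\theta\colon H(-,\Lambda)\to H^\flat(-,\Lambda')$ is a natural transformation of set-valued functors on oriented smooth $n$-manifolds and orientation-preserving embeddings.
The pair $(\gamma,\theta)$ is unique, and the map is invertible if and only if $\gamma$ is.
\end{thm}

Natural maps in dimension two are classified in Proposition~\ref{prp: 2d}.

\subsection{The converse to abelian duality}

\begin{crl}
\label{crl: rank one}
Put $\lambda=|\kappa e|$ and $\lambda'=|\kappa'e'|$.
The sheaves $\sMxw^\circ_{p,n}\langle\kappa,e\rangle$ and $\sMxw^\circ_{p',n}\langle\kappa',e'\rangle$ are equivalent if and only if one of the following holds:
\begin{enumerate}
\item $p'=p$ and $\lambda'=\lambda$;
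\item $p'=n-p-2$ and $\lambda'=1/\lambda$;
\item $p'=p$, $n=2p+2$, $\epsilon_{p+1}=1$, and there are positive integers $a,b,c,d$ with
\[
ad-bc=\pm1,\qquad\lambda^2=\frac{bd}{ac},\qquad\lambda'^2=\frac{ab}{cd}.
\]
\end{enumerate}
\end{crl}

Case (3) occurs for Riemannian $n\equiv0$ and Lorentzian $n\equiv2$ modulo~$4$.

\begin{proof}
Write $\epsilon=\epsilon_{p+1}$.
Changing the sign of $v$ if necessary, we have $Ju=v/\lambda$ and $Jv=\epsilon\lambda u$.
If $n\neq2p+2$, a graded isomorphism sends $(u,v)$ to $(\pm u',\pm v')$ or to $(\pm v',\pm u')$.
The signs can be chosen so that it commutes with the couplings exactly in cases (1) and (2), respectively.

If $n=2p+2$, the degrees force $p'=p$.
A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in $\GL_2(\ZZ)$ satisfies $\gamma J=J'\gamma$ exactly when
\begin{equation}
\label{eqn: matrix}
a\lambda=d\lambda',\qquad b=\epsilon\lambda\lambda'c .
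\end{equation}
If $c=0$ we are in case (1), and if $a=0$ we are in case (2).
Otherwise $ad\geq1$ and $\epsilon bc\geq1$, so $ad-bc=\pm1$ forces $\epsilon=1$.
Replacing the entries by their absolute values, \eqref{eqn: matrix} becomes (3).
Conversely, each of the three cases supplies a solution of~\eqref{eqn: matrix}.
\end{proof}

\begin{rmk}
In higher rank, with $n\neq2p+2$, the same argument shows that the invariant of $\Mxw^\circ_{p,n}\langle\ZZ^r,K,E\rangle$ is the double coset of $KE$ under $\GL_r(\ZZ)$.
Duality inverts this coset, so the dual theory has couplings $\langle E^{-1},K^{-1}\rangle$.
The pair $\langle K^{-1},E^{-1}\rangle$ given in \cite[\S6.1]{EGSW} is equivalent to it when $K$ and $E$ commute, but not always.
For instance, take $K=\left(\begin{smallmatrix}1&0\\0&t\end{smallmatrix}\right)$ and $E=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ with $s,t$ algebraically independent.
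The entries of $KE$ and of $EK$ generate different subgroups of $\RR$, so the double cosets differ.~\hfill$\Diamond$
\end{rmk}

\subsection{On duality groups}

\begin{crl}
\label{crl: middle}
Let $n=2k\geq4$, and let $\Lambda$ and $\Lambda'$ be concentrated in degree~$k$.
In Lorentzian signature, the space of maps $\MM^\sm_\Lambda\to\MM^\sm_{\Lambda'}$ preserving the zero solution is the discrete set $\Hom_J(\Lambda,\Lambda')$.
In Riemannian signature, the natural maps preserving the zero solution form the same set.
In both cases the duality group is exactly $\Aut_J(\Lambda)$.
\end{crl}

\begin{proof}
Since $K(\Lambda)$ is $(k-1)$-connected, restriction from $BG\times K(\Lambda)$ to $BG$ is an equivalence on maps into $K(T'_k,k-1)$.
Apply Theorem~\ref{thm: lorentzian} to $\Lambda$ and to the zero lattice, and take the fiber.
In Theorem~\ref{thm: riemannian}, every $(k-1)$-dimensional homology class comes from an open set with $H^k=0$.
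Hence $\theta(c)=\theta(0)=0$.
\end{proof}

\begin{eg}[Electromagnetism in four Lorentzian dimensions]
Here $J^2=-1$, so a charge datum of rank two in degree two is a lattice in a complex line.
The groupoid of these theories and their zero-preserving equivalences is therefore the upper half plane modulo $SL_2(\ZZ)$.
Dropping the condition on the zero solution, the space of self-equivalences of $\MM^\sm_\Lambda$ has
\[
\pi_0=(\ZZ/2)^2\rtimes\Aut_J(\Lambda),\qquad\pi_1=(\RR/\ZZ)^2,
\]
and no higher homotopy.
The group $(\ZZ/2)^2$ twists the two connections by the line bundle of time orientations.
The fundamental group consists of the electric and magnetic one-form symmetries.~\hfill$\Diamond$
\end{eg}

\begin{eg}[Electromagnetism in four Riemannian dimensions]
Let $\lambda^2=2$.
By~\eqref{eqn: matrix}, the duality group consists of the matrices $\left(\begin{smallmatrix}a&2c\\c&a\end{smallmatrix}\right)$ with $a^2-2c^2=\pm1$.
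It is the infinite group of units of $\ZZ[\sqrt2]$.~\hfill$\Diamond$
\end{eg}

\begin{eg}[A flat shift in three dimensions]
A solution consists of a map $\varphi$ to the circle and a dual connection $C$.
For $t\in\RR/\ZZ$ there is a self-equivalence $(\varphi,C)\mapsto(\varphi,C+t\,c(\varphi))$.
It adds the flat connection whose holonomy around a loop is $t$ times the winding number of~$\varphi$.
So the term $\theta$ cannot be omitted in general, even for additive maps.~\hfill$\Diamond$
\end{eg}

\subsection{On the need for charge discretization}

Let $\sMxw_{p,n}\langle\kappa\rangle$ be the ordinary Maxwell theory of \cite[\S3.2]{EGSW}.
Its solutions are the classes $A\in\check H^{p+1}(M,\ZZ)$ with $\d{\star F_A}=0$.
It is observed in \cite[\S3.8]{EGSW} that the cohomology sheaves obstruct duality for most $p$.
That obstruction is absent when $n=2p+2$, but duality still fails.

\begin{crl}
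\label{crl: nogo}
Let $n\geq3$ and $0\leq p,p'\leq n-2$.
If $\phi\colon\sMxw_{p,n}\langle\kappa\rangle\to\sMxw_{p',n}\langle\kappa'\rangle$ is an equivalence, then $p=p'$ and $F_{\phi(A)}=\pm F_A$.
\end{crl}

The proof is in Section~\ref{sec: integrality}.

\section{Rigidity of field strengths}

Until Section~\ref{sec: 2d} we assume $n\geq3$.
The analytic facts (A1)--(A4) that we quote are stated in Appendix~\ref{sec: analysis}.
Primes refer to the charge datum~$\Lambda'$.

\begin{thm}
\label{thm: rigidity}
Let $\Psi\colon\cP\to\cH'$ be a natural transformation of set-valued functors on $\ST$.
Suppose that it takes smooth families to smooth families, and that $\Psi(a+\d\chi)=\Psi(a)$ for $\chi\in\cA^{-2}$.
Then there is a unique graded linear map $\gamma\colon V\to V'$ with $\Psi(a)=\gamma(\d a)$, and it satisfies $\gamma J=J'\gamma$.
\end{thm}

\subsection{Strategy of proof}

By (A1), $\Psi$ is continuous on each Fr\'echet space $\cP(M)$.
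We work first on flat $\RR^n$, with $x^n$ as the time coordinate in the Lorentzian case.
Let $G_0$ be the identity component of the group of linear isometries.

The form $\Psi(0)$ is invariant under translations and under $G_0$, and its components have degrees between $1$ and $n-1$.
Hence $\Psi(0)=0$.
Define the Taylor coefficients
\[
B_m(a_1,\dots,a_m)=\partial_{s_1}\cdots\partial_{s_m}\Psi(s_1a_1+\dots+s_ma_m)\big|_{s=0}.
\]
Since $\Psi$ is smooth on finite-dimensional subspaces, $B_m$ is a symmetric multilinear map to $\cH'(\RR^n)$.
It commutes with translations and with $G_0$, and it preserves smooth families.
In particular $B_1$ is continuous.
We extend each $B_m$ complex-multilinearly.

The proof has three steps:
\begin{enumerate}
\item we identify $B_1$ by invariant theory;
\item we show that $\Psi=B_1$ on a dense set of decaying waves; and
\item we pass from flat to curved spacetimes.
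\end{enumerate}

\subsection{The linear term}

For $w\in V_k$, put $\omega=\d x^1\wedge\dots\wedge\d x^k$ and
\begin{equation}
\label{eqn: constant}
F_w=\omega\otimes w+\star\omega\otimes Jw\in\cH(\RR^n).
\end{equation}
The forms $\omega$ and $\star\omega$ are linearly independent.
So a graded linear map $\gamma$ is determined by the forms $\gamma F_w$, and these all lie in $\cA'_+$ exactly when $\gamma J=J'\gamma$.

\begin{lmm}
\label{lmm: linear}
There is a graded linear map $\gamma$, with $\gamma J=J'\gamma$, such that $B_1(a)=\gamma(\d a)$ for every $a\in\cP(\RR^n)$ whose coefficients are entire functions.
\end{lmm}

\begin{proof}
A closed $a$ is the sum of an exact form and a constant function with values in $V_1$.
The map $B_1$ kills the first summand by hypothesis.
It kills the second because the image is an invariant form.
Thus $B_1(a)$ depends only on $\d a$.

Let $\cH_s$ be the space of elements of $\cH(\RR^n)$ whose coefficients are homogeneous polynomials of degree $s$.
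Then $\ell(\d a)=B_1(a)(0)$ defines a $G_0$-equivariant linear map on $\cH_s$.
Complexify, and extend $\ell$ equivariantly to all forms with such coefficients, using complete reducibility.
In bases of $V$ and $V'$, its components are $SO(n,\CC)$-equivariant maps
\[
\mathrm{Sym}^s\CC^n\otimes{\textstyle\bigwedge^k}\CC^n\to{\textstyle\bigwedge^{k'}}\CC^n .
\]
Decomposing under $O(n,\CC)/SO(n,\CC)$, each of them has the form $\ell_1+\star\ell_2$ with $\ell_1,\ell_2$ equivariant for $O(n,\CC)$.

By Weyl's first fundamental theorem~\cite{Weyl}, each $\ell_i$ is a linear combination of maps that contract pairs of indices of the tensor $\partial^sF$, multiply by copies of the metric, and antisymmetrize the result.
A copy of the metric is killed by antisymmetrization, and a contraction of two form indices vanishes.
Any other contraction produces a derivative of $\Delta F$ or of $\delta F$.
With no contraction we get $F$ if $s=0$, a multiple of $\d F$ if $s=1$, and zero if $s\geq2$.

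Hence $\ell$ vanishes on $\cH_s$ for $s\geq1$.
On $\cH_0$ it has the form $\alpha F+\star\alpha'F$ for real linear maps $\alpha,\alpha'\colon V\to V'$, the first preserving degree and the second sending degree $k$ to $n-k$.
As $\star F=J^{-1}F$ on $\cA_+$, this is $\gamma F$ with $\gamma=\alpha+\alpha'J^{-1}$.
Testing on~\eqref{eqn: constant} gives $\gamma J=J'\gamma$.

We have shown $B_1(a)(0)=\gamma(\d a)(0)$ for polynomial $a$.
The homogeneous parts of an entire solution are solutions, so continuity extends this to entire $a$.
Translation invariance finishes the proof.
\end{proof}

Replace $\Psi$ by $\Psi-\gamma\d$, which satisfies the same hypotheses.
Now $B_1$ vanishes on entire solutions, and we must prove that $\Psi=0$.

\subsection{Decaying waves}

Write $x=(x^1,y)$, and let $q(\xi_1,\eta)=\xi_1^2+q'(\eta)$ be the quadratic form on covectors, extended to $\CC^n$.
Consider the set of null covectors
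\[
\Xi=\big\{\big(-\sqrt{q'(\eta)},\,i\eta\big):\eta\in\QQ^{n-1},\ q'(\eta)>0\big\}.
\]
It is nonempty because $n\geq3$, and it is closed under conjugation.
A \emph{wave} is a form $\delta(b\,e^{\xi\cdot x})$, where $\xi\in\Xi$ and $b$ is a constant section of $\cA_-\otimes\CC$.
By~\eqref{eqn: hertz}, waves lie in $\cP(\RR^n)\otimes\CC$.
They are periodic in $y$ and decay as $x^1\to+\infty$.
Let $\cE$ be the space of real elements in their span.

\begin{lmm}
\label{lmm: dense}
If $U\subset\RR^n$ is convex and open, then every $a\in\cP(U)$ is the sum of an exact form and a limit of elements of~$\cE$.
\end{lmm}

\begin{proof}
On flat space $\Delta$ acts componentwise as a scalar operator, which is surjective by (A2).
Write $a=\Delta\zeta=\d\delta\zeta+\delta\beta_0$, with $\beta_0=\d\zeta$.
Solve $\Delta\rho=2P_+\beta_0$ with $\rho\in\cA_+(U)$, and put $\beta=\beta_0-\delta\d\rho$.
By~\eqref{eqn: hertz}, $\beta$ lies in $\cA_-(U)$.
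Moreover $a=\d\delta\zeta+\delta\beta$, so $\frac12\Delta\beta=Da=0$.

It remains to see that the functions $e^{\xi\cdot x}$, for $\xi\in\Xi$, span a dense subspace of the scalar solutions of $\Delta f=0$ on $U$.
Let $\mu$ be a distribution with compact support in $U$ that annihilates them, and let $\hat\mu(\xi)=\mu(e^{\xi\cdot x})$.
Near a real $\eta_0$ with $q'(\eta_0)>0$, the holomorphic function $\eta\mapsto\hat\mu(-\sqrt{q'(\eta)},i\eta)$ vanishes at the rational points, hence identically.
So $\hat\mu$ vanishes on an open subset of the quadric $q=0$.
As $q$ is irreducible for $n\geq3$, the quotient $\hat\mu/q$ is entire.
By (A2), $\mu=\Delta\nu$ with $\nu$ compactly supported in $U$, so $\mu$ annihilates every solution.
Now apply the Hahn--Banach theorem.
\end{proof}

\begin{lmm}
For $m\geq2$, the map $B_m$ vanishes on waves.
\end{lmm}

\begin{proof}
Take waves $a_1,\dots,a_m$ with frequencies $\xi^{(1)},\dots,\xi^{(m)}$, and put $\zeta=\xi^{(2)}+\dots+\xi^{(m)}$.
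Its first coordinate is negative, so $\zeta\neq0$.
For $\rho\in G_0$, translation invariance gives
\[
B_m(\rho a_1,a_2,\dots,a_m)=b(\rho)\,e^{(\rho\xi^{(1)}+\zeta)\cdot x},
\]
where $b(\rho)$ is a constant form depending continuously on $\rho$.
Since $\Delta$ annihilates this form, $b(\rho)=0$ whenever
\[
q(\rho\xi^{(1)}+\zeta)=2\langle\rho\xi^{(1)},\zeta\rangle+q(\zeta)
\]
is nonzero.
For $n\geq3$ the representation of $G_0$ on $\CC^n$ is irreducible and nontrivial, so this matrix coefficient is a nonconstant analytic function of $\rho$.
Hence $b$ vanishes on a dense set, and $b(1)=0$.
\end{proof}

Vanishing of the Taylor series does not in itself force a smooth map to vanish.
Here the decay of the waves closes the gap.

\begin{lmm}
\label{lmm: flat}
The map $\Psi$ vanishes on every flat spacetime.
\end{lmm}

\begin{proof}
Let $a\in\cE$.
Its translates $a(x+\cdot)$ lie in a finite-dimensional subspace $E\subset\cE$.
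In any norm on $E$ they have size at most $Ce^{-\varepsilon x^1}$ for $x^1\geq0$, for some $\varepsilon>0$.
The smooth function $a'\mapsto\Psi(a')(0)$ on $E$ vanishes to infinite order at the origin, by the preceding lemmas.
Its value at $a(x+\cdot)$ is $\Psi(a)(x)$.
Thus $\Psi(a)$ decays faster than every exponential as $x^1\to+\infty$, uniformly in~$y$.

Since $a$ is periodic in $y$ for a lattice of full rank, so is $\Psi(a)$.
The equation $\Delta\Psi(a)=0$ says that each Fourier coefficient satisfies $f''=q'(\eta)f$ as a function of $x^1$.
No nonzero solution of this equation decays so fast, so $\Psi(a)=0$.

By Lemma~\ref{lmm: dense} and continuity, $\Psi$ vanishes on every convex open subset of $\RR^n$.
Such sets cover any flat spacetime.
\end{proof}

\subsection{Curved spacetimes}

\begin{proof}[Proof of Theorem~\ref{thm: rigidity}]
Let $a\in\cP(M)$ and $z\in M$.
Choose coordinates centered at $z$ in which the metric at $z$ is standard.
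Cutting off near $z$, we obtain a spacetime $W=\RR^n$ that agrees with $M$ on a coordinate ball $B$ around $z$, is standard outside a compact set, and is uniformly close to the standard metric.
By Lemma~\ref{lmm: flat}, for any $a'\in\cP(W)$ the form $\Psi(a')$ vanishes outside a compact set.
It also satisfies $\Delta\Psi(a')=0$.

In Lorentzian signature, $W$ is globally hyperbolic and the level sets of $x^n$ are Cauchy surfaces.
So $\Psi(a')=0$ by (A4).
By Lemma~\ref{lmm: lorentzian extension}, some $a'\in\cP(W)$ agrees with $a$ near $z$.
Hence $\Psi(a)(z)=0$.

In Riemannian signature, $\Psi(a')=0$ by unique continuation.
It is then enough to know that $\cP(W)$ is dense in $\cP(B)$.
A continuous functional on $\cP(B)$ is given by a distribution $\mu$ supported in a smaller closed ball.
If $\mu$ annihilates $\cP(W)$, then Lemma~\ref{lmm: riemannian solvability} writes it as $\nu\circ D$, with $\nu$ supported in that ball.
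So $\mu$ annihilates $\cP(B)$, and density follows from the Hahn--Banach theorem.
\end{proof}

\subsection{Integrality}
\label{sec: integrality}

\begin{prp}
\label{prp: gamma}
For every natural map $\phi\colon\Sol_\Lambda\to\Sol_{\Lambda'}$ there is a unique $\gamma\in\Hom_J(\Lambda,\Lambda')$ with $F_{\phi(A)}=\gamma F_A$ for all $A$.
The assignment $\phi\mapsto\gamma$ preserves identities and composition.
\end{prp}

\begin{proof}
Apply Theorem~\ref{thm: rigidity} to $\Psi(a)=F_{\phi(\iota a)}$.
Every solution is locally of the form $\iota a$, so $F_{\phi(A)}=\gamma F_A$.

Let $w\in\Lambda_k$, and consider $F_w$ on the flat spacetime $(\RR/\ZZ)^k\times\RR^{n-k}$.
There $\star\omega$ is exact and $\omega$ has period one.
So $F_w$ has periods in $\Lambda$ and is the curvature of a solution.
Therefore $\gamma F_w$ has periods in $\Lambda'$, which gives $\gamma w\in\Lambda'_k$.
Uniqueness gives the last assertion.
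\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl: nogo}]
Use $V=\RR u\oplus\RR v$ from Example~\ref{eg: egsw} with coupling one.
A solution $A$ has field strength $F_Au+\star F_Av\in\cH$, and locally it comes from the $u$-component of an element of $\cP$.
As in Lemma~\ref{lmm: natural}, $\phi$ takes smooth families of potentials to smooth families of field strengths.
So Theorem~\ref{thm: rigidity} applies to $\phi$ and to its inverse, and it yields an invertible~$\gamma$.

Now only the $u$-component must have integer periods.
The test on $(\RR/\ZZ)^k\times\RR^{n-k}$ shows that $\gamma$ maps $\ZZ u+\RR v$ into $\ZZ u'+\RR v'$.
Hence $\gamma v=tv'$ for some $t\neq0$, and comparing degrees gives $p=p'$.
Since $\gamma J=J'\gamma$, we get $\gamma u=tu'$, so $t$ is an integer.
The same holds for $1/t$, and thus $t=\pm1$.
\end{proof}

\subsection{Two dimensions}
\label{sec: 2d}

For $n=2$ we have $\Lambda=\Lambda_1$.
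A solution is a smooth map $A\colon M\to T_1$ with $(\star\otimes J)\d A=\d A$, an equation that depends only on the conformal class of the metric.

\begin{prp}
\label{prp: 2d}
For $n=2$, the natural maps are exactly the maps $A\mapsto f\circ A$, where $f\colon T_1\to T'_1$ is smooth and $\d f\circ J=J'\circ\d f$.
The map $\gamma\colon\Lambda\to\Lambda'$ that $f$ induces on fundamental groups is a morphism of charge data.
\end{prp}

\begin{proof}
Any such $f$ gives a natural map.
Conversely, let $\phi$ be a natural map and $U$ a convex neighborhood of the origin in the flat plane.
Rescale the metric by $e^{2h}$, with $h$ compactly supported in $U$.
The two values of $\phi(A)$, before and after rescaling, agree outside the support of $h$.
The difference of their derivatives is thus a compactly supported solution of the flat equation $\Delta F=0$, and it vanishes, as one sees by Fourier transform.
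So the two values agree.
By locality and a cutoff, the same is true for arbitrary~$h$.

It follows that $\phi$ commutes with the dilations $m_s\colon U\to U$ for $0<s\leq1$.
Hence $\phi(A)(0)=\phi(A\circ m_s)(0)$.
Letting $s\to0$ and using (A1), we find $\phi(A)(0)=f(A(0))$, where $f(t)$ is the value at the origin of $\phi$ applied to the constant solution $t$ on the plane.
The map $f$ is smooth because $\phi$ preserves smooth families.
Every surface is locally conformally flat, so $\phi(A)=f\circ A$ everywhere.

Testing on the affine solutions with derivative~\eqref{eqn: constant} gives $\d f\circ J=J'\circ\d f$.
Finally, a lift of $f$ is the sum of $\gamma$ and a periodic map.
So $\gamma$ is the average of $\d f$ over $T_1$, and $\gamma J=J'\gamma$.
\end{proof}

\begin{eg}
\label{eg: 2d}
In Riemannian signature $f$ is a holomorphic map of complex tori, and hence affine.
In Lorentzian signature it need not be.
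At $\lambda=1$ the operator $J$ exchanges the two coordinates, and
\[
f(t_1,t_2)=\big(t_1+h(t_1+t_2),\,t_2+h(t_1+t_2)\big)
\]
gives an invertible natural map for every smooth periodic $h$ with $h'>-1/2$.~\hfill$\Diamond$
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm: equivalence}]
An isomorphism of charge data gives an isomorphism of complexes, so (3) implies (1).
Lemma~\ref{lmm: natural} shows that (1) implies (2).
Propositions~\ref{prp: gamma} and~\ref{prp: 2d} attach a morphism of charge data to each natural map, compatibly with composition, so (2) implies~(3).
\end{proof}

\section{Flat shifts}

Let $n\geq3$ again.
By Proposition~\ref{prp: gamma}, any map differs from some $\gamma_*$ by a map into flat fields.
We now determine those maps.

\subsection{Lorentzian signature, via folding}

Write $x=(x',x^n)$.
A \emph{small disc} is a convex open set $U\subset\RR^n$ with a Lorentzian metric and the following property: for some $\tau>0$, each covector $\d x^n-b\cdot\d x'$ with $|b|\leq\tau$ is timelike at every point of $U$.
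Let $\Disc\subset\Lrtz$ be the full subcategory of spacetimes isomorphic to small discs.
These form a basis for the topology of every spacetime.

\begin{lmm}
\label{lmm: folding}
Let $U$ be a small disc and $S$ a manifold.
Let $\cQ$ be a finite product of copies of $\cP$ and of sheaves of differential forms.
Then the \'etal\'e space $E\to U$ of the sheaf of sets $\cQ(-,S)$ of smooth $S$-families is $(n-2)$-connected.
\end{lmm}

\begin{proof}
Call an affine simplex in $U$ \emph{shallow} if it lies in a hyperplane $x^n=b\cdot x'+\text{const}$ with $|b|\leq\tau$.
Such a hyperplane is a level set of a function with timelike gradient, so it meets $U$ in an acausal spacelike hypersurface.
This hypersurface is a Cauchy surface for its domain of dependence, which is open \cite[Ch.~14]{ONeill}.
By Lemma~\ref{lmm: lorentzian extension} for $\cP$, and by cutoff functions for forms, \emph{every section of $E$ over the boundary of a shallow simplex extends over the simplex.}

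Let $L$ be a $(j+1)$-simplex with $0\leq j\leq n-2$.
Let $h\colon\partial L\to E$ be a map, lying over $f\colon\partial L\to U$.
We may view $h$ as a section, over the graph of $f$, of the pullback of our sheaf to $\partial L\times U$.
It extends to a neighborhood of this compact graph \cite[II.3.3.1]{Godement}.
So every sufficiently small homotopy of $f$ lifts to a homotopy of $h$.
We may therefore assume that $f$ is piecewise linear, and we extend it to a piecewise linear map $f=(f',f^n)\colon L\to U$.
Let $C$ be a Lipschitz constant for~$f$.

Choose a triangulation of $L$ of mesh $m$ on whose simplices $f$ is affine, and subdivide it barycentrically.
Let $e_0=0$, and let $e_1,\dots,e_{n-1}$ be the standard basis of $\RR^{n-1}$.
Define $w\colon L\to\RR^{n-1}$ by sending the barycenter of each $i$-simplex to $e_i$ and extending affinely; this makes sense because $j+1\leq n-1$.
Then $|w|\leq1$.
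Each simplex of the subdivision has diameter at most $m$ and is mapped isomorphically onto a face of a fixed simplex.
Hence $|\d w(\xi)|\geq|\xi|/(C_nm)$ for its tangent vectors $\xi$, where $C_n$ depends only on~$n$.

Put $f_\varepsilon=(f'+\varepsilon w,f^n)$.
Fix $\varepsilon>0$, independently of $m$, so small that $f_\varepsilon$ has image in $U$ and that the linear homotopy from $f$ to $f_\varepsilon$ lifts over $\partial L$.
Then take $m$ so small that $\varepsilon/(C_nm)-C>C/\tau$.
Now $f_\varepsilon$ embeds each simplex of the subdivision as a shallow simplex.
So the lift over $\partial L$ extends to $L$, one simplex at a time, and $h$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lorentzian}]
\emph{Reduction to flat fields.}
Let $\FF'$ be the fiber of the curvature map $\MM^\sm_{\Lambda'}\to\cH'$.
Maps $\MM^\sm_\Lambda\to\cH'$ form a set, and each is determined by its values on the test manifold $\ast$.
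By Proposition~\ref{prp: gamma}, those that lift to $\MM^\sm_{\Lambda'}$ are exactly the maps $A\mapsto\gamma F_A$ with $\gamma\in\Hom_J(\Lambda,\Lambda')$.
Since $\MM^\sm_{\Lambda'}$ is a group, addition gives an equivalence
\[
\Hom_J(\Lambda,\Lambda')\times\Map(\MM^\sm_\Lambda,\FF')\simeq\Map(\MM^\sm_\Lambda,\MM^\sm_{\Lambda'}).
\]

\emph{Removing the spacetime.}
Let $Y$ be the stack on $\Mfld$ presented by $\bigoplus_kC^\infty(-,T'_k)[k-1]$.
It is $(n-2)$-truncated, and $Y(\ast)=K^\flat(\Lambda')$.
By the Poincar\'e lemma with parameters, the complex presenting $\FF'$ on $U\times S$ is quasi-isomorphic to the inverse image of this complex on $S$.
So $\FF'(U,S)\simeq Y(S)$ for $U$ contractible, naturally in $U$ and~$S$.

Maps into a sheaf can be computed on a basis.
For any presheaf of spaces $\cQ$ on $\Lrtz\times\Mfld$ we therefore have
\[
\Map(\cQ,\FF')\simeq\Map(|\cQ|,Y),\qquad\text{where}\quad|\cQ|(S)=\hocolim_{U\in\Disc^{\mathrm{op}}}\cQ(U,S).
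\]
In particular $|\ast|$ is the classifying space $B\Disc$.

\emph{The connectivity estimate.}
Call a map $(n-1)$-connected if its homotopy fibers are $(n-2)$-connected.
Such maps are closed under homotopy colimits.
Let $\cQ$ be as in Lemma~\ref{lmm: folding}, and let $h_U$ be the presheaf represented by $U\in\Disc$.
Then $|\cQ\times h_U|(S)$ is the nerve of the poset of pairs $(U',a)$, where $U'\subset U$ is an open set belonging to $\Disc$ and $a\in\cQ(U',S)$.
These pairs form a basis of contractible open sets of the \'etal\'e space $E$.
The nerve of such a basis is weakly equivalent to the space \cite[Theorem~A.3.1]{Lurie}, so it is $(n-2)$-connected.
Since $\hocolim_Uh_U\simeq\ast$ and $|h_U|\simeq\ast$, it follows that
\[
|\cQ|(S)\to B\Disc
\]
is $(n-1)$-connected.

The sheaf $\MM^\sm_\Lambda$ is the sheafification of the simplicial presheaf $X$ associated with the complex $\cdots\to\cA^{-2}\to\cP$, extended by the constant presheaves $\Lambda_k$.
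In simplicial degree $i$ we have $X_i=\cQ_i\times K(\Lambda)_i$, with $\cQ_i$ as in Lemma~\ref{lmm: folding}, and the charge map is the second projection.
Realizing, we see that $|X|(S)\to B\Disc\times K(\Lambda)$ is $(n-1)$-connected for every $S$.
By Lemma~\ref{lmm: site}, so is $|X|(S)\to BG\times K(\Lambda)$.
As $Y$ is $(n-2)$-truncated and $\ast$ is terminal in $\Mfld$, we obtain
\[
\Map(\MM^\sm_\Lambda,\FF')\simeq\Map(|X|,Y)\simeq\Map\big(BG\times K(\Lambda),Y(\ast)\big).
\]
This is the asserted equivalence.

\emph{The remaining claims.}
The shift $\theta(TM,c(A))$ is built from the charge map, a map of constant sheaves, and the inclusion of the constant complexes $\Lambda'_k\to V'_k$ into $\Mxw_{\Lambda'}$.
These all make sense on derived test objects, so every map extends.

If $(\gamma,\theta)$ is an equivalence, then $\gamma$ is invertible by Proposition~\ref{prp: gamma}.
Conversely, the charge map vanishes on homotopy sheaves, because $\Lambda_k\to\Omega^0\otimes V_k$ is injective.
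So $(\gamma,\theta)$ acts on homotopy sheaves as $\gamma_*$ does, up to a translation on $\pi_0$.
It is therefore an equivalence when $\gamma$ is invertible.
\end{proof}

\subsection{Riemannian signature, via supports}

Unique continuation rules out the extension property used above, so we argue with distributions instead.
Let $\phi$ be a natural map and put $\Theta=\phi-\gamma_*$.
It takes values in $H^\flat(-,\Lambda')$.
Since $H^j(M,T'_{j+1})=\Hom(H_j(M),T'_{j+1})$, it is determined by its pairings $\langle\Theta(A),Z\rangle$ with cycles $Z$ of dimension $j\leq n-2$.

\begin{lmm}
\label{lmm: carriers}
If $M$ is connected and noncompact, then $\Theta(A+\iota a)=\Theta(A)$ for all $A\in\Sol_\Lambda(M)$ and $a\in\cP(M)$.
\end{lmm}

\begin{proof}
Fix $A$ and $Z$, and let $\ell$ be a real component of
\[
a\mapsto\partial_s\big\langle\Theta(A+\iota(sa)),Z\big\rangle\big|_{s=0}.
\]
It is a linear functional on $\cP(M)$, and it is continuous by (A1).
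Since $A$ is arbitrary, it suffices to prove $\ell=0$.

Triangulate $M$.
Say that a compact polyhedron $K$ \emph{carries} $\ell$ if, for each open $U\supset K$, the functional $\ell$ is given by a distribution with compact support in $U$.
The support of any polyhedral cycle homologous to $Z$ carries $\ell$.
Indeed, by naturality $\ell$ factors through the corresponding functional on $\cP(U)$, and the Hahn--Banach theorem extends that functional to $\cA^{-1}(U)$.

We claim that if $K_1$ and $K_2$ carry $\ell$ and have dimension at most $n-2$, then $K_1\cap K_2$ carries $\ell$.
Given an open $U\supset K_1\cap K_2$, choose open sets $U_i\supset K_i$ with $U_1\cap U_2\subset U$.
Let $N\subset U_1\cup U_2$ be a compact regular neighborhood of $K_1\cup K_2$.
Its complement is connected, since $K_1\cup K_2$ has codimension at least two.
Represent $\ell$ by distributions $\mu_i$ supported in $U_i\cap N$.
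By Lemma~\ref{lmm: riemannian solvability}, $\mu_1-\mu_2=\nu\circ D$ with $\nu$ supported in $N$.
Write $\nu=\nu_1+\nu_2$, with $\nu_i$ compactly supported in $U_i$.
Then
\[
\mu_1-\nu_1\circ D=\mu_2+\nu_2\circ D
\]
represents $\ell$ and is supported in $U_1\cap U_2$, which proves the claim.

The cycle $Z$ can be moved off any given point.
By compactness, there are finitely many polyhedral cycles homologous to $Z$ whose supports have empty intersection.
So the empty set carries $\ell$, and $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: riemannian}]
Each pair $(\gamma,\theta)$ gives a natural map, since $c$ is constant in smooth families.
Conversely, let $\phi$ be given, and suppose first that $M$ has no compact components.
Then $c\colon\Sol_\Lambda(M)\to H(M,\Lambda)$ is onto: choose any differential cohomology class with the desired charge and curvature $F$, and correct it by a solution of $Da=-P_-F$, which exists by Lemma~\ref{lmm: riemannian solvability}.
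By Lemma~\ref{lmm: carriers}, $\Theta=\theta_g\circ c$ for a unique map $\theta_g$, which is natural in $(M,g)$.

This map does not depend on the metric $g$.
Given another metric $g'$ and a cycle $Z$, choose nonnegative functions $\rho_1,\dots,\rho_m$, each supported in a closed coordinate ball, whose sum is at most one and equals one near $Z$.
Put $g_i=g+(\rho_1+\dots+\rho_i)(g'-g)$.
Consecutive metrics agree outside a ball, and $Z$ is homologous to a cycle missing that ball.
So $\langle\theta_{g_i}(c),Z\rangle$ is independent of $i$.
Since $g_m=g'$ near $Z$, we get $\theta_g=\theta_{g'}$.

For general $M$, delete a point from each compact component.
This does not change $H^\flat(M,\Lambda')$, which involves only degrees at most $n-2$.
So $\theta$ extends uniquely to $M$.
Deleting two sets of points at once shows that the extension is independent of the choice and is natural.
The identity $\Theta=\theta\circ c$ holds on $M$ because it holds after restriction.

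If $\phi$ is invertible, then so is $\gamma$, by Proposition~\ref{prp: gamma}.
Conversely, the component $\theta_k(c)\in H^{k-1}(M,T'_k)$ depends only on the components of $c$ of degree less than $k$.
Indeed, its value on a cycle can be computed in a regular neighborhood of that cycle, which has no cohomology in degrees $\geq k$.
If $\gamma$ is invertible, the equation $\gamma_*A+\theta(c(A))=A'$ therefore has a unique solution in differential cohomology, by induction on $k$.
Its curvature is $\gamma^{-1}F_{A'}$, so it lies in $\Sol_\Lambda(M)$.
Replacing $A'$ by $A'+\iota a$ changes it by $\iota(\gamma^{-1}a)$, so the inverse is a natural map.
\end{proof}

\appendix

\section{Analytic facts}
\label{sec: analysis}

We use the following results.
\begin{enumerate}
\item[(A1)] A map from a Fr\'echet space to a topological space is continuous if it is continuous along every smooth curve \cite[Theorem~4.11]{KM}.
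We apply this to closed subspaces of spaces of smooth sections, where the smooth curves are the smooth one-parameter families.
\item[(A2)] A nonzero scalar differential operator $P(\partial)$ with constant coefficients is surjective on $C^\infty(U)$ for convex open $U$.
If $\mu$ is a distribution with compact support in $U$ and $\mu(e^{\xi\cdot x})/P(-\xi)$ is entire, then $\mu=P(\partial)\nu$ with $\nu$ compactly supported in $U$ \cite[Theorem~7.3.2 and \S10.6]{Hormander}.
\item[(A3)] Consider an operator of Laplace type on a vector bundle over a connected Riemannian manifold.
Its distributional solutions are smooth, and a solution that vanishes on a nonempty open set vanishes everywhere~\cite{Aronszajn}.
If the manifold is noncompact, the operator is surjective on smooth sections \cite[Ch.~III]{Malgrange}.
\item[(A4)] On a globally hyperbolic manifold with a smooth spacelike Cauchy surface, the Cauchy problem for a normally hyperbolic operator, with compactly supported source and data, has a unique smooth solution.
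The solution depends continuously on the source and data, and its value at a point depends only on their values in the causal past or future of that point, between it and the Cauchy surface \cite[\S3.2]{BGP}.
\end{enumerate}

\begin{lmm}
\label{lmm: riemannian solvability}
Let $W$ be a connected noncompact Riemannian spacetime.
Then $D\colon\cA^{-1}(W)\to\cA_-(W)$ is surjective.
Suppose $K\subset W$ is compact with connected complement, and $\mu$ is a distribution supported in $K$ that annihilates $\cP(W)$.
Then $\mu=\nu\circ D$ for a distribution $\nu$ supported in~$K$.
\end{lmm}

\begin{proof}
On $\cA_-$ we have $2D\delta=\Delta$ by~\eqref{eqn: hertz}, so $D$ is surjective by (A3).
By the open mapping theorem, $\mu=\nu\circ D$ for a continuous functional $\nu$ on $\cA_-(W)$, that is, a compactly supported distribution.
Now $\nu\circ\Delta=2\mu\circ\delta$ vanishes on $W\setminus K$, and $\nu$ vanishes on a nonempty open subset of this connected set.
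By (A3), $\nu$ vanishes on all of $W\setminus K$.
\end{proof}

\begin{lmm}
\label{lmm: lorentzian extension}
Let $W$ be globally hyperbolic, and let $C$ be a compact subset of a smooth spacelike Cauchy surface $\Sigma$.
Any smooth family of sections of $\cP$ defined on a neighborhood of $C$ agrees, on a smaller neighborhood, with a smooth family in $\cP(W)$.
\end{lmm}

\begin{proof}
Multiply the family by a fixed compactly supported function equal to one near $C$, and call the result $a$.
Solve $\Delta\beta=2Da$ for $\beta\in\cA_-(W)$, with zero Cauchy data on $\Sigma$.
By (A4), $\beta$ depends smoothly on the parameters.
It vanishes on a fixed neighborhood of $C$ because $Da$ does.
By~\eqref{eqn: hertz}, $a-\delta\beta$ lies in $\cP(W)$.
\end{proof}

\section{The homotopy type of the Lorentzian site}
\label{sec: site}

Let $\Gamma$ be the \'etale groupoid whose objects are germs of oriented Lorentzian metrics on $\RR^n$ and whose arrows are germs of orientation-preserving isometries.
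Its tangent bundle gives a map $\nu\colon B\Gamma\to BG$.
We quote two theorems.
\begin{itemize}
\item The space $B\Gamma$ is weakly equivalent to the classifying space of the category of oriented Lorentzian metrics on $\RR^n$ and orientation-preserving isometric embeddings.
This is Carchedi's generalization of a theorem of Segal \cite[main theorem]{Carchedi}, applied to the sheaf of oriented Lorentzian metrics.
\item Let $X$ be an $n$-manifold without compact components.
Then every map $f\colon X\to B\Gamma$, together with a vector bundle isomorphism $TX\cong f^*\nu$, is homotopic through such pairs to the pair classifying an oriented Lorentzian metric on $X$.
This is Haefliger's classification theorem for $\Gamma$-foliations, in codimension $n$ \cite[\S3]{Haefliger}.
\end{itemize}

\begin{lmm}
\label{lmm: site}
The map $B\Disc\to BG$ classifying the tangent bundle has $(n-1)$-connected homotopy fiber.
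\end{lmm}

\begin{proof}
For any Lorentzian metric on $\RR^n$, the open subsets belonging to $\Disc$ form a basis of contractible sets, so their poset has contractible nerve.
By Quillen's Theorem~A and the first result above, $B\Disc\simeq B\Gamma$.

Let $\Phi$ be the homotopy fiber of $\nu$, and take a map $S^j\to\Phi$ with $0\leq j\leq n-1$.
Extend it to a tubular neighborhood $X$ of the standard sphere $S^j\subset\RR^n$.
We obtain $f\colon X\to B\Gamma$ together with a trivialization of $f^*\nu$ as a $G$-bundle.
Matching this with the coordinate frame gives an isomorphism $TX\cong f^*\nu$.
By the second result, our map to $\Phi$ is homotopic to the one defined by a Lorentzian metric on $X$ with an orthonormal frame, and this frame is homotopic, through arbitrary frames, to the coordinate frame.

After shrinking $X$, the frame therefore extends to all of $\RR^n$.
Declaring the extension to be orthonormal extends the metric.
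So the map to $\Phi$ extends over $\RR^n$, and it is null-homotopic.
\end{proof}

\end{document}
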